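\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{\sc A characterization of the time-insensitive Harnack inequality for nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when nonnegative global solutions of a nonlocal heat or Trudinger equation with measurable coefficients satisfy a Harnack inequality with the supremum and the infimum taken over the same cylinder. The small jumps are assumed to be nondegenerate, while the large jumps are arbitrary. The inequality holds if and only if some convolution power of the averaged jump measure dominates the next one. As an application, we disprove a conjecture of Liao and Weidner and find the exact threshold for tempered kernels. We also show that the Harnack inequality with a waiting time holds for all of these equations.

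\medskip
\noindent Key words: Harnack inequality, waiting time, nonlocal Trudinger equation, L\'evy measure, energy estimates, De Giorgi's method.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35B45, 35R11, 35K92, 60J76.
\end{abstract}

\section{Introduction}
We consider nonnegative solutions of the equation
\begin{equation}\label{eq}
\partial_t(u^{p-1})+\mathcal Lu=0\text{ in }\R^n\times(0,T),\quad 1<p<\infty,
\end{equation}
where $n\ge1$, $0<T<\infty$ and
\[
\mathcal Lu(x,t)=\text{P.V.}\int_{\R^n}|u(x,t)-u(x+z,t)|^{p-2}(u(x,t)-u(x+z,t))\,a(x,x+z,t)\,d\nu(z).
\]
The coefficient is a Borel function with $\Lambda^{-1}\le a(x,y,t)=a(y,x,t)\le\Lambda$. The jump measure $\nu$ is a symmetric Borel measure on $\R^n\setminus\{0\}$ such that, for some $s\in(0,1)$,
\begin{equation}\label{nu}
d\nu(z)\ge\frac{\Lambda^{-1}dz}{|z|^{n+sp}}\text{ in }B_1
\quad\text{and}\quad
\int_{\R^n}\min\{1,|z|^p\}\,d\nu(z)\le\Lambda.
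\end{equation}
Outside the unit ball, $\nu$ can thus be any finite symmetric measure. For $p=2$, \eqref{eq} is a linear nonlocal heat equation in divergence form.

For the local equation $\partial_t(u^{p-1})=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, the Harnack inequality compares the supremum over a cylinder with the infimum over a strictly later one, and the waiting time cannot be removed, see \cite{Moser,Trudinger}. Global solutions of the fractional heat equation behave differently: their values at different times are comparable in both directions. Such an estimate is called time-insensitive. We ask which jump measures have this property. The answer is given in terms of the function
\[
g(x)=\min\{1,\nu(B_1(x))\}
\]
and its convolution powers $g^{*k}$. We prove (Theorem \ref{main}) that the time-insensitive Harnack inequality holds if and only if there are $m\ge1$ and $C_0\ge1$ such that
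\begin{equation}\label{J}
g^{*(m+1)}\le C_0\,g^{*m}\quad\text{in }\R^n.
\end{equation}
Informally, a bounded number of jumps must be an efficient way to reach every point. Neither $p$ nor $a$ appears in this condition.

Let us describe the earlier results. For linear nonlocal equations, the Harnack inequality with a waiting time was characterized by Chen, Kumagai and Wang \cite{CKW}, and it was proved by analytic methods for time-dependent kernels by Kassmann and Weidner \cite{KW}. For the nonlocal Trudinger equation with a kernel comparable to $|x-y|^{-n-sp}$, Banerjee, Garain and Kinnunen \cite{BGK} obtained local boundedness and reverse H\"older estimates, Prasad \cite{Prasad} a weak Harnack inequality, and Ciani and Nakamura \cite{CN} a Harnack inequality. For the same kernels, Cassanello, De Filippis and Stanko \cite{CDS} recently showed that the earlier and the later cylinder may touch. These works concern local solutions, for which the two cylinders cannot overlap \cite{CDS,LW}.

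For global solutions of the fractional heat equation with decaying initial data, a time-insensitive estimate was observed by Bonforte, Sire and V\'azquez \cite{BSV}. The work closest to ours is that of Liao and Weidner \cite{LW}. They proved the time-insensitive Harnack inequality for $p=2$ and measurable kernels comparable to $|x-y|^{-n-2s}$, using the dual equation and heat kernel bounds. In \cite[Section 1.2]{LW} they conjectured that the pointwise lower bound on the kernel can be replaced by coercivity and a mean value condition called (UJS). We show that this is false in every dimension, already for translation invariant operators (Theorem \ref{counter}). We also show that their upper bound cannot be relaxed by any factor tending to infinity. On the other hand, the inequality holds for some kernels with exponential decay (Corollary \ref{tempered}).

Conditions of the type \eqref{J} are known in probability. Kaleta and Sztonyk \cite{KS} used the case $m=1$ to characterize sharp small time heat kernel bounds for L\'evy processes whose jump density has a radially decreasing profile. Higher powers occur in the theorem of Shimura and Watanabe \cite{SW} on O-subexponential infinitely divisible laws on the half-line. Our proof of necessity ends by absorbing the tail of a convolution series, a device from that theory. In our setting there is no representation formula and, for $p\ne2$, no dual equation. We instead derive convolution inequalities for the local mass of a solution from energy estimates.

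Section 2 contains the notation and the main results, and Section 3 the energy estimates. The Harnack inequality with a waiting time is proved in Section 4 and the characterization in Section 5. Section 6 treats small scales and particular kernels. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries and main results}
We call $n,p,s,\Lambda$ the data. The letters $c$ and $C$ denote positive constants which may change at each occurrence. Suprema and infima of solutions are essential ones. We write
\[
U=u^{p-1},\qquad b=\chi_{B_1},\qquad d\mu=\min\{1,|z|^p\}\,d\nu,\qquad d\nu_1=\chi_{\{|z|\ge1\}}\,d\nu,
\]
and a zeroth convolution power is the Dirac mass $\delta_0$. Let $\pi$ be the symmetric measure on $\R^n\times\R^n$ given by $\iint F\,d\pi=\iint F(x,x+z)\,d\nu(z)\,dx$. We set
\begin{gather*}
[v]_E^p=\iint_{E\times E}|v(x)-v(y)|^p\,d\pi,\\
\E_t(v,\psi)=\frac12\iint|v(x)-v(y)|^{p-2}(v(x)-v(y))(\psi(x)-\psi(y))\,a(x,y,t)\,d\pi .
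\end{gather*}
The following inequalities will be used throughout, often without mention.

\begin{Lemma}\label{conv}
For every $k\ge1$, with constants depending on the data and $k$,
\[
cb\le g,\qquad cg\le b*\mu\le Cg,\qquad \chi_{B_k}\le Cb^{*(k+1)},\qquad g\le Cb*g,\qquad g^{*k}\le Cg^{*(k+1)}.
\]
If \eqref{J} holds, then $g^{*k}\le Cg^{*m}$, where $C$ also depends on $m$ and $C_0$.
\end{Lemma}
\begin{proof}
If $|x|\le3/2$, then $B_1(x)\cap B_1$ contains a ball of radius $1/4$, so both $g(x)$ and $b*\mu(x)=\mu(B_1(x))$ lie between two positive constants. If $|x|>3/2$, then $\mu\le\nu\le2^p\mu$ on $B_1(x)$. Since $\mu(\R^n)\le\Lambda$, the first two claims follow. The third holds because $b^{*(k+1)}$ is continuous and positive in $B_{k+1}$. In particular $b\le Cb*b$, whence $g\le Cb*g\le Cg*g$. The rest follows by induction.
\end{proof}

Let $\kappa=1+\frac{sp}{n+sp}$. H\"older's inequality, \eqref{nu} and the embedding $W^{s,p}(B)\subset L^{p(n+sp)/n}(B)$, see \cite{DPV}, give the next lemma.

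\begin{Lemma}\label{sob}
Let $B$ be a ball with radius in $[1/8,3]$. For measurable $v$ and $h\ge0$,
\[
\int_B|v|^ph^{\kappa-1}\,dx\le C\Big([v]_B^p+\int_B|v|^p\,dx\Big)\Big(\int_Bh\,dx\Big)^{\kappa-1},
\]
where $C$ depends only on the data.
\end{Lemma}

All our energy estimates follow from one algebraic inequality, proved in the appendix. It is a variant of inequalities used for truncations in \cite{DKP} and for negative powers in \cite{FK,BGK}.

\begin{Lemma}\label{alg}
If $A>B\ge0$ and $\tau_1,\tau_2\ge0$, then
\[
A\tau_1^p-B\tau_2^p\ge\frac12(A-B)\tau_1^p-C(p)\,B\Big(\frac A{A-B}\Big)^{p-1}(\tau_2-\tau_1)_+^p.
\]
\end{Lemma}

For $k>0$ and $u\ge0$, let $G_k^\pm(u)=\pm(p-1)\int_k^u\sigma^{p-2}(\sigma-k)_\pm\,d\sigma$. By \cite[Lemma 2.2]{BDL},
\begin{equation}\label{G}
c(p)(u+k)^{p-2}(u-k)_\pm^2\le G_k^\pm(u)\le C(p)(u+k)^{p-2}(u-k)_\pm^2 .
\end{equation}

\begin{Definition}\label{def}
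A solution of \eqref{eq} is a nonnegative Borel function $u\in L^\infty_{\rm loc}(\R^n\times(0,T))$ such that
\[
\int_J\Big([u]_B^p+\int_B\mu*U\,dx\Big)dt<\infty
\]
for every ball $B$ and every compact $J\subset(0,T)$, and
\[
-\int_0^T\int_{\R^n}U\partial_t\psi\,dx\,dt+\int_0^T\E_t(u,\psi)\,dt=0
\]
for every bounded $\psi$ with compact support in $\R^n\times(0,T)$, $\partial_t\psi\in L^\infty$ and $\int_0^T[\psi]^p_{\R^n}dt<\infty$.
\end{Definition}

No growth at infinity is assumed beyond what makes these integrals finite. By the equation, $t\mapsto U(\cdot,t)$ has a weakly$^*$ continuous representative in $L^\infty_{\rm loc}(\R^n)$, which we always use. A bounded solution has initial datum $u_0$ if $U(\cdot,t)\to u_0^{p-1}$ weakly$^*$ as $t\to0$. The following lemma is also proved in the appendix.

\begin{Lemma}\label{exist}
Every nonnegative $u_0\in L^\infty(\R^n)$ with compact support is the initial datum of a bounded solution of \eqref{eq} which belongs to $L^p(0,T;W^{s,p}(\R^n))$.
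\end{Lemma}

\subsection*{Statement of the main results}
We always assume \eqref{nu}. Our first result says that, with a waiting time, nothing else is needed.

\begin{Theorem}\label{gap}
Let $0<t_1<t_2<t_3<t_4<T$. Every solution of \eqref{eq} satisfies
\[
\sup_{B_1(x_0)\times(t_1,t_2)}u\le C\inf_{B_1(x_0)\times(t_3,t_4)}u\quad\text{for all }x_0\in\R^n,
\]
where $C$ depends only on the data, $T$, $t_1$ and $t_3-t_2$.
\end{Theorem}

Our main result is the following characterization.

\begin{Theorem}\label{main}
For any given $\nu$, $a$ and $T$, the following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{J} holds for some $m$ and $C_0$.
\item[(ii)] For every $\tau\in(0,T)$ there is $C$ such that every solution of \eqref{eq} satisfies
\begin{equation}\label{H}
\sup_{B_1(x_0)\times(\tau,T)}u\le C\inf_{B_1(x_0)\times(\tau,T)}u\quad\text{for all }x_0\in\R^n.
\end{equation}
\item[(iii)] There are a bounded solution with a nonzero compactly supported initial datum, times $0<t_1<t_2<t_3<t_4<T$ and a constant $C$ such that
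\begin{equation}\label{back}
\inf_{B_1(x_0)\times(t_3,t_4)}u\le C\sup_{B_1(x_0)\times(t_1,t_2)}u\quad\text{for all }x_0\in\R^n.
\end{equation}
\end{itemize}
If (i) holds, then for every solution, every $x_0\in\R^n$ and every $t'\in(0,T)$,
\begin{equation}\label{rep}
C^{-1}\sup_{B_1(x_0)\times(\tau,T)}u^{p-1}\le\int_{\R^n}g^{*m}(x_0-y)\,u(y,t')^{p-1}\,dy\le C\inf_{B_1(x_0)\times(\tau,T)}u^{p-1}.
\end{equation}
The constants in \eqref{H} and \eqref{rep} depend only on the data, $m$, $C_0$ and upper bounds for $T$ and $1/\tau$.
\end{Theorem}

Thus, if \eqref{J} fails, every bounded solution with a nonzero compactly supported initial datum violates even the weak backward estimate \eqref{back}, for all choices of the times. When the small jumps have exact order $sp$, condition \eqref{J} also governs all smaller scales.

\begin{Theorem}\label{scale}
Assume \eqref{J} and $d\nu\le\Lambda|z|^{-n-sp}dz$ in $B_1$. If $0<r\le1$ and $u$ is a solution in $\R^n\times(0,2r^{sp})$, then
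\[
\sup_{B_r(x_0)\times(r^{sp},2r^{sp})}u\le C\inf_{B_r(x_0)\times(r^{sp},2r^{sp})}u\quad\text{for all }x_0\in\R^n,
\]
where $C$ depends only on the data, $m$ and $C_0$.
\end{Theorem}

The kernel $|z|^{-n-sp}$ satisfies \eqref{J} with $m=1$. Hence Theorem \ref{scale} gives the time-insensitive inequality of \cite{LW} for every $p>1$. The next result shows that this property is destroyed by mild changes of the kernel.

\begin{Theorem}\label{counter}
Let $n\ge1$, $p>1$ and $0<s<1$. In each of the following classes there is an even function $j$ such that $d\nu=j\,dz$ satisfies \eqref{nu} for some $\Lambda$, but not \eqref{J}.
\begin{itemize}
\item[(a)] Functions with $j(z)\le|z|^{-n-sp}$ which are coercive, that is,
\[
\int_B\int_B|v(x)-v(y)|^pj(x-y)\,dx\,dy\ge c\int_B\int_B\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
\]
for all balls $B$ and all $v$, and which satisfy
\begin{equation}\label{UJS}
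j(z)\le\frac C{|B_r|}\int_{B_r(z)}j\,dy\quad\text{for }0<r\le\tfrac14\min\{1,|z|\}.
\end{equation}
\item[(b)] Functions with $|z|^{-n-sp}\le j(z)\le\omega(|z|)|z|^{-n-sp}$, where $\omega\ge1$ is any prescribed function with $\omega(r)\to\infty$ as $r\to\infty$.
\end{itemize}
\end{Theorem}

\begin{Remark}
For $p=2$ and $a\equiv1$, the conditions in (a) are the hypotheses of the conjecture in \cite[Section 1.2]{LW}. In particular, \eqref{UJS} is (UJS) as stated there, with radii at most $1/4$. The conjectured inequality
\[
\sup_{B_1(x_0)\times(1/4,1)}u\le C\inf_{B_1(x_0)\times(3/4,1)}u
\]
would imply \eqref{back}, with times in $(3/4,1)$, for the solutions of Lemma \ref{exist}. By Theorems \ref{main} and \ref{counter} it is false, even if $C$ is allowed to depend on the kernel and on the solution.
\end{Remark}

\begin{Corollary}\label{tempered}
Suppose that outside $B_1$ the measure $\nu$ has a density comparable to $e^{-|z|^\alpha}|z|^{-\beta}$, with $\alpha>0$ and $\beta\ge0$. Then \eqref{H} holds if and only if either $\alpha<1$, or $\alpha=1$ and $\beta>\frac{n+1}2$. It fails whenever $\nu$ has bounded support.
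\end{Corollary}

\section{Energy estimates}
In Sections 3--5, $u$ is a solution of \eqref{eq}. Differential inequalities in $t$ are meant in the sense of distributions, so they can be integrated between almost every pair of times.

\begin{Lemma}\label{energy}
Let $\varphi:\R^n\to[0,1]$ have compact support and Lipschitz constant at most $L$, where $L\ge1$.
\begin{itemize}
\item[(a)] Let $q>0$, $q\neq1$. Put $f=U^q$ if $q<1$ and $f=U^{q-1}(\mu*U)$ if $q>1$. Then
\[
\operatorname{sign}(q-1)\frac d{dt}\int U^q\varphi^p\,dx+c\,[U^{q/p}]^p_{\{\varphi=1\}}\le CL^p\int_{\{\varphi>0\}}f\,dx.
\]
\item[(b)] Let $k>0$ and $w=(u-k)_\pm$. Put $f=\mu*U$ for the upper sign and $f=k^{p-1}$ for the lower sign. Then
\[
\frac d{dt}\int G_k^\pm(u)\varphi^p\,dx+c\iint|u(x)-u(y)|^{p-1}(w(x)-w(y))_+\varphi(x)^p\,d\pi\le CL^p\int_{\{\varphi>0\}}fw\,dx.
\]
The double integral is at least $\frac12[w]^p_{\{\varphi=1\}}$.
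\end{itemize}
The constants depend only on the data and, in (a), on $q$.
\end{Lemma}

\begin{proof}
Let $F$ be monotone and locally Lipschitz on $[0,\infty)$, and put $\Phi(u)=(p-1)\int_0^u\sigma^{p-2}F(\sigma)\,d\sigma$. We first show that
\begin{equation}\label{chain}
\frac d{dt}\int\Phi(u)\varphi^p\,dx=-\E_t(u,F(u)\varphi^p).
\end{equation}
We may suppose that $F$ is nondecreasing. Let $0\le\eta\in C_0^\infty(0,T)$ and $\psi=F(u)\varphi^p\eta$. For small $h\neq0$, the test function $\psi_h=h^{-1}\int_t^{t+h}\psi\,dt'$ gives
\[
\iint\frac{U(t)-U(t-h)}h\,\psi(t)\,dx\,dt=-\int\E_t(u,\psi_h)\,dt.
\]
As $h\to0$, we have $\psi_h\to\psi$ boundedly almost everywhere and $\int[\psi_h-\psi]^p_{\R^n}dt\to0$, so the right-hand side converges. Moreover,
\[
(U(t)-U(t-h))F(u(t))\ge\Phi(u(t))-\Phi(u(t-h)).
\]
Letting $h\downarrow0$ and $h\uparrow0$ gives the two inequalities in \eqref{chain}.

We take $F(u)=(u+\epsilon)^\gamma$, with $\epsilon>0$ and $\gamma=(q-1)(p-1)$, in (a), and $F(u)=w$ in (b). Let $\vartheta=1$ if $F$ is nondecreasing and $\vartheta=-1$ otherwise. Write $A=F(u(x))$ and $B=F(u(y))$. If $A=B$, then $u(x)=u(y)$ or $A=B=0$. Hence, by symmetry and Lemma \ref{alg},
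\begin{equation}\label{master}
\begin{split}
\vartheta\,\E_t(u,F(u)\varphi^p)&=\iint_{\{A>B\}}|u(x)-u(y)|^{p-1}\big(A\varphi(x)^p-B\varphi(y)^p\big)a\,d\pi\\
&\ge c\iint_{\{A>B\}}|u(x)-u(y)|^{p-1}(A-B)\varphi(x)^p\,d\pi\\
&\qquad-CL^p\iint_{\{A>B,\ \varphi(y)>0\}}D\min\{1,|x-y|^p\}\,d\pi,
\end{split}
\end{equation}
where $D=B\big(A|u(x)-u(y)|/(A-B)\big)^{p-1}$.

\textbf{Proof of (a):} Let $v=u+\epsilon$ and $\bar v=\max\{v(x),v(y)\}$. Then $(A-B)/A\ge\min\{1,|\gamma|\}|u(x)-u(y)|/\bar v$. Thus $D\le Cv(y)^{q(p-1)}$ if $\gamma<0$, and $D\le Cv(y)^\gamma v(x)^{p-1}$ if $\gamma>0$. H\"older's inequality, applied to the integral of $\sigma^{(\gamma-1)/p}$ between $v(x)$ and $v(y)$, gives
\[
|u(x)-u(y)|^{p-1}(A-B)\ge c\,\big|v(x)^{q(p-1)/p}-v(y)^{q(p-1)/p}\big|^p.
\]
We insert these bounds into \eqref{chain} and \eqref{master} and let $\epsilon\to0$. Since $\Phi(u)\to U^q/q$, dominated convergence and Fatou's lemma give (a).

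\textbf{Proof of (b):} If $B=0$, then $D=0$. If $B>0$, then $|u(x)-u(y)|=A-B$, so $D=w(y)w(x)^{p-1}$. Here $w(x)^{p-1}$ is at most $U(x)$ for the upper sign and at most $k^{p-1}$ for the lower sign. Since $G_k^\pm-\vartheta\Phi$ is constant, (b) follows.
\end{proof}

\section{Proof of Theorem \ref{gap}}
In this section and the next, $I$ and $J$, with or without indices, denote nondegenerate compact subintervals of $(0,T)$. We write $J\prec J'$ if the gap $d=\min J'-\max J$ is positive. Constants may depend on the data and on an upper bound for $T$. In statements involving $J\prec J'$ they may also depend on a lower bound for $d$, but not otherwise on the intervals.

We begin with a De Giorgi lemma. Fix $q_*\ge p/(p-1)$ such that $(1-1/q_*)\kappa>1$.

\begin{Lemma}\label{DG}
Let $0<\tau\le1$ and $2\tau<t_0<T$. Put $Q=B_{1/4}(x_0)\times(t_0-2\tau,t_0)$ and $Q'=B_{1/8}(x_0)\times(t_0-\tau,t_0)$. There are $\epsilon_0\in(0,1)$ and $C$, depending on the data and a lower bound for $\tau$, such that:
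\begin{itemize}
\item[(a)] if $k>0$ and $|Q\cap\{u<k\}|\le\epsilon_0$, then $u\ge k/2$ in $Q'$;
\item[(b)] $\sup_{Q'}U\le C\big(\|U\|_{L^{q_*}(Q)}+\|\mu*U\|_{L^{q_*}(Q)}\big)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Positive multiples of solutions are solutions. In (a) we may therefore assume $k=1$, and we use the lower sign and the levels $k_j=\frac12+2^{-j-1}$. In (b) it suffices to prove $u\le2$ in $Q'$ when the sum of the norms is at most $\epsilon_0$, and we use the upper sign and $k_j=2-2^{-j}$. In both cases the function $f$ of Lemma \ref{energy}(b) satisfies $\|f\|_{L^{q_*}(Q)}\le C$.

Let $B^j$ be the ball with center $x_0$ and radius $(1+2^{-j})/8$, and let $\Gamma_j=(t_0-(1+2^{-j})\tau,t_0)$. Put $w_j=(u-k_j)_\pm$, $G_j=G^\pm_{k_j}(u)$ and
\[
X_j=\iint_{(B^j\times\Gamma_j)\cap\{w_j>0\}}(1+u)^p\,dx\,dt.
\]
Then $X_j\le X_0\le2^p\epsilon_0\le1$ if $\epsilon_0$ is small. By \eqref{G}, $w_j^p+G_j\le C(1+u)^p\chi_{\{w_j>0\}}$. H\"older's inequality gives $\iint_{B^j\times\Gamma_j}fw_j\le CX_j^{1-1/q_*}$. Thus Lemma \ref{energy}(b), with the usual cutoff functions in space and time, yields
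\[
\sup_{\Gamma_{j+1}}\int_{B^{j+1}}G_j\,dx+\int_{\Gamma_{j+1}}\Big([w_j]^p_{B^{j+1}}+\int_{B^{j+1}}w_j^p\,dx\Big)dt\le C2^{jp}X_j^{1-1/q_*}.
\]
On $\{w_{j+1}>0\}$ we have $w_j\ge c2^{-j}(1+u)$ and $G_j\ge c4^{-j}$. Lemma \ref{sob}, with $v=w_j$ and $h=\chi_{\{w_{j+1}>0\}}$, now gives
\[
X_{j+1}\le C^{j+1}X_j^{(1-1/q_*)\kappa}.
\]
The exponent exceeds one. Hence $X_j\to0$ if $\epsilon_0$ is small enough, see \cite[Chapter I, Lemma 4.1]{DiB}.
\end{proof}

Next we prove a weak Harnack inequality. We use the interaction between $\{u<k\}$ and $\{u>k\}$ in the energy estimate, as in \cite{CCV,Cozzi}.

\begin{Lemma}\label{weak}
If $J\prec J'$ and $R\ge1$, then
\[
\int_J\int_{B_R(x_0)}U\,dx\,dt\le C(R)\inf_{B_R(x_0)\times J'}U.
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1:} Put $N(x,t)=\int_t^{t+\tau}\int_{B_{1/2}(x)}U$. We claim that there is $\tau_0\in(0,1/3]$, depending on the data, such that
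\begin{equation}\label{step}
N(x,t)\le C(\tau)\inf_{B_{1/8}(x)\times(t+2\tau,t+3\tau)}U\quad\text{if }\tau\le\tau_0\text{ and }0<t<T-3\tau.
\end{equation}
We may assume $x=0$ and $N(0,t)>0$. Take a cutoff function $\varphi$ supported in $B_{1/2}$ with $\varphi=1$ in $B_{1/4}$. For $k>0$ define the functions of time
\[
y_k=\int G_k^-(u)\varphi^p\,dx,\qquad e_k=\int(k-u)_+\varphi^p\,dx,\qquad E_k=\int_{B_{1/2}}(u-k)_+^{p-1}\,dx.
\]
Since $d\pi\ge\Lambda^{-1}dx\,dy$ on $B_{1/2}\times B_{1/2}$, Lemma \ref{energy}(b) and the definition of $G_k^-$ give
\begin{equation}\label{good}
y_k'+cE_ke_k\le Ck^p,\qquad 0\le y_k\le k^{p-1}e_k\le Ck^p.
\end{equation}
In particular, $\int_t^{t+3\tau}E_ke_k\le Ck^p$ for every $k>0$.

Define $k$ by $N(0,t)=Ak^{p-1}$, where $A$ is large. Then $\int_t^{t+\tau}E_k\ge cAk^{p-1}$, so $e_k\le Ck/A$ on a subset of $(t,t+\tau)$ of positive measure. By \eqref{good},
\[
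y_k\le Ck^p(A^{-1}+\tau)\quad\text{almost everywhere in }(t+\tau,t+3\tau).
\]
Since $G_k^-(u)\ge ck^p$ on $\{u\le k/2\}$, we can fix $A$ and $\tau_0$ so that at these times $u>k/2$ on at least half of $B_{1/4}$. For $0<\ell\le k/4$ we then have $E_\ell\ge ck^{p-1}$ at the same times. Consequently,
\[
\big|\big(B_{1/4}\times(t+\tau,t+3\tau)\big)\cap\{u<\ell/2\}\big|\le\frac2\ell\int_{t+\tau}^{t+3\tau}e_\ell\le C\Big(\frac\ell k\Big)^{p-1}.
\]
Lemma \ref{DG}(a) applies with $\ell=c(\tau)k$ and proves \eqref{step}.

\textbf{Step 2:} By \eqref{step}, $N(x,t)\le CN(x',t')$ whenever $|x-x'|\le1/4$ and $|t'-t-2\tau|\le\tau/2$. Take $\tau=\min\{\tau_0,d/(100R)\}$. Let $x,x'\in B_R(x_0)$, $t\in J$ and $t'+3\tau\in J'$. Divide the segment from $(x,t)$ to $(x',t')$ into $l$ equal parts, where $l$ is the integer nearest to $(t'-t)/(2\tau)$. Since $48R\le l\le T/\tau$, each part is an admissible step. Hence
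\[
N(x,t)\le CN(x',t')\le C\inf_{B_{1/8}(x')\times(t'+2\tau,t'+3\tau)}U.
\]
The cylinders on the right cover the interior of $B_R(x_0)\times J'$. Up to a null set, $B_R(x_0)\times J$ is covered by a bounded number of cylinders $B_{1/2}(x)\times(t,t+\tau)$. The lemma follows.
\end{proof}

Let $\zeta(x)=\min\{1,(2-|x|)_+\}$. We define the local mass and its maximum over $J$ by
\[
\m(x,t)=(\zeta*U(\cdot,t))(x),\qquad S_J(x)=\max_{t\in J}\m(x,t).
\]
Both functions are continuous. Fix $q_0\in(0,1)$ so close to one that $q_1=p-q_0(p-1)$ satisfies $1<q_1<\kappa q_0$, and put
\[
\theta=\frac1p\Big(1-\frac{q_1}{\kappa q_0}\Big),\qquad M_J(x)=\Big(\sup_{t\in J}\int_{B_4(x)}U^{q_0}\,dy\Big)^{1/q_0}.
\]
Since $\chi_{B_4}\le Cb^{*3}*\zeta$, $\zeta\le Cb*\zeta$ and $\nu_1\le\mu$, we have
\begin{equation}\label{MS}
M_J+\m(\cdot,t)+\nu_1*\m(\cdot,t)\le Cg^{*3}*S_J\quad\text{for }t\in J.
\end{equation}
The next lemma controls the change of the local mass. For $p=2$, a similar bound on the flux of the small jumps appears in \cite{LW}.

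\begin{Lemma}\label{balance}
For every $J$, every $x\in\R^n$ and all $t<t'$ in $J$,
\begin{gather}
\|U\|_{L^{\kappa q_0}(B_3(x)\times J)}\le CM_J(x),\label{higher}\\
\m(x,t')-\m(x,t)\le C\int_t^{t'}\nu_1*\m(x,\sigma)\,d\sigma+C|J|^\theta M_J(x),\label{up}\\
\m(x,t')-\m(x,t)\ge\int_t^{t'}(c\,\nu_1*\m-C\m)(x,\sigma)\,d\sigma-C|J|^\theta M_J(x),\label{low}
\end{gather}
with constants independent of $J$.
\end{Lemma}

\begin{proof}
After a translation we work at the origin. Let $M=M_J(0)$, $\alpha=q_0(p-1)/p$ and $v=u^\alpha=U^{q_0/p}$. Lemma \ref{energy}(a), with $\varphi=1$ in $B_3$ and $\varphi=0$ outside $B_4$, gives $\int_J[v]_{B_3}^p\,dt\le CM^{q_0}$. Lemma \ref{sob} with $h=U^{q_0}$ then gives \eqref{higher}.

By the equation, $\partial_t\m(0,t)=-\E_t(u,\zeta)$. We split this integral at $|x-y|=1$.

\textbf{Estimate of the small jumps:} Only pairs in $P=\{(x,y)\in B_3\times B_3:|x-y|<1\}$ contribute, and $|\zeta(x)-\zeta(y)|\le|x-y|$. We have
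\[
|u(x)-u(y)|\le C\max\{u(x),u(y)\}^{1-\alpha}|v(x)-v(y)|
\]
and $(1-\alpha)p=q_1$. H\"older's inequality, \eqref{nu} and \eqref{higher} therefore give
\begin{align*}
\int_J\iint_P|u(x)-u(y)|^{p-1}|x-y|\,d\pi\,dt
&\le C\Big(\int_J[v]^p_{B_3}\,dt\Big)^{\frac{p-1}p}\Big(\int_J\int_{B_3}U^{q_1}\,dx\,dt\Big)^{\frac1p}\\
&\le CM^{\frac{q_0(p-1)}p}|J|^\theta M^{\frac{q_1}p}=C|J|^\theta M.
\end{align*}

\textbf{Estimate of the large jumps:} By symmetry, their contribution to $-\E_t(u,\zeta)$ is
\[
\iint_{\{|x-y|\ge1\}}\zeta(x)\,|u(y)-u(x)|^{p-2}(u(y)-u(x))\,a\,d\pi .
\]
Distinguishing whether or not $u(y)\ge2u(x)$, we see that the factor multiplying $\zeta(x)$ lies between $cU(y)-CU(x)$ and $\Lambda U(y)$. This proves \eqref{up} and \eqref{low}.
\end{proof}

The following two lemmas bound $U$ from below and from above by convolutions of the local mass with powers of $g$.

\begin{Lemma}\label{lower}
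If $J\prec J'$, $k\ge0$ and $R\ge1$, then for every $x\in\R^n$,
\[
g^{*k}*S_J(x)\le C(k,R)\inf_{B_R(x)\times J'}U.
\]
In particular, $g^{*k}*S_J$ is finite everywhere, for every $J$ and $k$.
\end{Lemma}

\begin{proof}
Choose $J\prec J_1\prec J_2\prec J'$ so that $|J_1|$, $|J_2|$ and the three gaps equal $d/5$. Let $I_i$ be the convex hull of $J\cup J_i$. Apply Lemma \ref{energy}(a) with $q=q_0$, $\varphi=1$ in $B_4(x)$ and $\varphi=0$ outside $B_5(x)$. Integrating from $t\in I_1$ to $t'\in J_2$, averaging in $t'$ and using H\"older's inequality, we get
\[
M_{I_1}(x)\le C\|U\|_{L^1(B_5(x)\times I_2)}.
\]
Now use \eqref{low} on $I_1$ with $t\in J$, and average over $t'\in J_1$. Together with Lemma \ref{weak}, this yields
\begin{equation}\label{one}
S_J(x)+\int_J\nu_1*\m(x,t)\,dt\le C\|U\|_{L^1(B_5(x)\times I_2)}\le C\inf_{B_R(x)\times J'}U.
\end{equation}
This proves the case $k=0$.

Applied to $J\prec J_1$, \eqref{one} gives $S_J\le C\int_{J_1}\m\,dt$ in $\R^n$. Since $g\le\chi_{B_2}*(\delta_0+\nu_1)$, we obtain
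\[
g*S_J(x)\le C\int_{B_2(x)}\int_{J_1}(\m+\nu_1*\m)(y,t)\,dt\,dy\le C\inf_{B_R(x)\times J'}U.
\]
In the last step we used \eqref{one} at $y$, for $J_1\prec J'$ and the radius $R+2$. This is the case $k=1$, and it implies $g*S_J\le CS_{J'}$. The general case follows by inserting $k-1$ intervals between $J$ and $J'$.
\end{proof}

\begin{Lemma}\label{upper}
There is $k\ge1$, depending only on the data, such that for $0<t_0<t_1<t_2<T$ and $x\in\R^n$,
\[
\sup_{B_1(x)\times(t_1,t_2)}U\le C\,g^{*k}*S_{[t_0,t_2]}(x),
\]
where $C$ also depends on a lower bound for $t_1-t_0$.
\end{Lemma}

\begin{proof}
For $q>1$ let $N_q(x,t)=\|U\|_{L^q(B_1(x)\times(t,t_2))}$. We have $\chi_{B_2(x)}\le C\int_{B_3(x)}\chi_{B_1(y)}\,dy$ and $\chi_{B_3}*(\delta_0+\mu)\le Cg^{*4}$. Hence Minkowski's integral inequality gives
\begin{equation}\label{mink}
\|U\|_{L^q(B_2(x)\times(t,t_2))}+\|\mu*U\|_{L^q(B_2(x)\times(t,t_2))}\le C\,(g^{*4}*N_q(\cdot,t))(x).
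\end{equation}
Let $t<t'<t_2$. Lemma \ref{energy}(a), a cutoff in time and Young's inequality show that
\[
\sup_{(t',t_2)}\int_{B_1(x)}U^q+\int_{t'}^{t_2}[U^{q/p}]^p_{B_1(x)}\le C\Big(1+\frac1{t'-t}\Big)\int_t^{t_2}\int_{B_2(x)}\big(U^q+(\mu*U)^q\big).
\]
By Lemma \ref{sob} and \eqref{mink}, it follows that
\begin{equation}\label{moser}
N_{\kappa q}(\cdot,t')\le C(q,t'-t)\,g^{*4}*N_q(\cdot,t).
\end{equation}
By \eqref{higher} and \eqref{MS}, $N_{\kappa q_0}(\cdot,t_0)\le Cg^{*3}*S_{[t_0,t_2]}$, and $\kappa q_0>1$. A number of applications of \eqref{moser} which depends only on the data takes us to an exponent $q\ge q_*$ at the time $(t_0+t_1)/2$. We conclude by \eqref{mink} and Lemma \ref{DG}(b), with $\tau=\min\{1,(t_1-t_0)/4\}$.
\end{proof}

Theorem \ref{gap} follows from Lemma \ref{upper} with $t_0=t_1/2$ and Lemma \ref{lower} with $J=[t_0,t_2]$ and $J'=[t_3,t_4]$.\qed

\section{Proof of Theorem \ref{main}}
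Both directions rest on the following consequence of \eqref{MS}, \eqref{up} and \eqref{low}. There is $C_1$, independent of $J$, such that
\begin{equation}\label{key}
S_J\le\m(\cdot,t)+C_1|J|^\theta\,g^{*3}*S_J\quad\text{for every }J\text{ and every }t\in J.
\end{equation}

\textbf{(i) implies (ii) and \eqref{rep}:} As in \cite{LW}, we show that a weighted mass is comparable at all times. Let $W=g^{*m}$, $Y(t)=W*\m(\cdot,t)$ and $Z_J=W*S_J$. Convolving \eqref{key} with $W$ and using $W*g^{*3}\le CW$, we get
\[
Z_J\le Y(t)+C|J|^\theta Z_J\quad\text{for }t\in J.
\]
By Lemma \ref{lower}, $Z_J$ is finite. Hence $Y(t)\le Z_J\le2Y(t)$ whenever $t\in J$ and $|J|\le h_0$, for a suitable constant $h_0>0$. Chaining such intervals, we find
\begin{equation}\label{ZY}
Z_J\le CY(t')\quad\text{for every }J\text{ and every }t'\in(0,T).
\end{equation}
Let $\tau<t<T$. Lemma \ref{upper}, the bound $g^{*k}\le CW$, \eqref{ZY} and Lemma \ref{lower} give
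\[
\sup_{B_1(x_0)\times(\tau,t)}U\le CZ_{[\tau/2,t]}(x_0)\le CY(t')(x_0)\le CZ_{[\tau/4,\tau/2]}(x_0)\le C\inf_{B_1(x_0)\times(\tau,t)}U.
\]
The constants do not depend on $t$, so we may let $t\to T$. Finally, $cW\le W*\zeta\le CW$ by Lemma \ref{conv}, so $Y(t')$ is comparable to $W*U(\cdot,t')$. This proves \eqref{rep}, and hence \eqref{H}.

\textbf{(ii) implies (iii):} Apply \eqref{H} to the solution of Lemma \ref{exist} with $u_0=\chi_{B_1}$.

\textbf{(iii) implies (i):} Here the constants may also depend on the solution and the times in (iii). Choose $J$ with $[t_1,t_2]\prec J\prec[t_3,t_4]$ and put $f=S_J$, which is bounded. We show that $f$ dominates every power of $g$ and is dominated by one of them.

\emph{Lower bound for $f$.} Lemma \ref{lower}, \eqref{back} and Theorem \ref{gap} give
\[
g*f(x)\le C\inf_{B_1(x)\times(t_3,t_4)}U\le C\sup_{B_1(x)\times(t_1,t_2)}U\le C\inf_{B_1(x)\times J}U\le Cf(x).
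\]
Thus there is $K\ge1$ such that
\begin{equation}\label{super}
g^{*k}*f\le K^kf\quad\text{for all }k\ge0.
\end{equation}
Let $\m_0=\zeta*u_0^{p-1}$. Then $\m(\cdot,t)\to\m_0$ pointwise and boundedly as $t\to0$. By Lemma \ref{lower}, $S_{[t,t_1]}\le Cf$ uniformly in $t\in(0,t_1)$, and so $\m_0\le Cf$. The function $\m_0$ is continuous, compactly supported and not identically zero. Hence, for some $l\ge1$, we have $b\le Cb^{*l}*\m_0$ and $\m_0\le Cg^{*l}$. It follows that $g\le Cg*b\le Cg^{*(l+1)}*f$, and \eqref{super} gives
\begin{equation}\label{fbelow}
g^{*k}\le C(k)f\quad\text{for all }k\ge1.
\end{equation}

\emph{Upper bound for $f$.} Let $\Gamma=g^{*3}$, and fix $\lambda>0$ with $\lambda K^3\le1/2$ and $\lambda\|\Gamma\|_{L^1}\le1$. Fix an integer $N$ with $C_1(T/N)^\theta\le\lambda/2$. If $|I|\le T/N$, we may iterate \eqref{key}, because $S_I$ is bounded. This gives
\[
S_I\le P*\m(\cdot,\min I),\qquad P=\sum_{j=0}^\infty(\lambda/2)^j\,\Gamma^{*j}.
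\]
Here $P$ is a finite measure and $P\ge\delta_0$. For $0<t<t_1$, divide $[t,\max J]$ into $N$ equal intervals. Applying the last estimate to each of them, we obtain $f\le P^{*N}*\m(\cdot,t)$. We let $t\to0$ and use $\binom{j+N-1}j\le2^{j+N}$ to get
\[
f\le2^N\sum_{j=0}^\infty\lambda^j\,\Gamma^{*j}*\m_0 .
\]
By \eqref{super} and $\m_0\le Cf$, the $j$th term is at most $C2^{-j}f$, with $C$ independent of $j$. For large $j_0$, the terms with $j>j_0$ therefore contribute at most $f/2$ and can be absorbed. Thus
\[
f\le2^{N+1}\sum_{j=0}^{j_0}\lambda^j\,\Gamma^{*j}*\m_0\le Cg^{*m},\qquad m=3j_0+l.
\]
Together with \eqref{fbelow} for $k=m+1$, this is \eqref{J}.\qed

\section{Small scales and particular kernels}

\subsection{Proof of Theorem \ref{scale}}
For $1/8\le r\le1$ the claim is contained in Theorem \ref{main}. Let $r<1/8$ and $\epsilon=r^{sp}$. The function $u(rx,\epsilon t)$ solves an equation of the form \eqref{eq} in $\R^n\times(0,2)$ with the measure $\nu^r(E)=\epsilon\nu(rE)$. By the upper bound on $\nu$ in $B_1$, this measure satisfies \eqref{nu} with a constant independent of $r$. It thus suffices to prove \eqref{J} for $\nu^r$, uniformly in $r$. After a dilation, this means proving $\gamma^{*(M+1)}\le C\gamma^{*M}$, with $M$ and $C$ independent of $r$, for
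\[
\gamma(x)=r^{-n}\min\{1,\epsilon\nu(B_r(x))\}.
\]
Let $b_r=r^{-n}\chi_{B_r}$, $\gamma_1=\gamma\chi_{B_{1/4}}$ and $\gamma_2=\gamma-\gamma_1$. By the assumptions on $\nu$, the function $\gamma$ is comparable to $\epsilon(r+|x|)^{-n-sp}$ in $B_{1/2}$, and in $\R^n$ we have
\[
c\epsilon\,b_r*\mu\le\gamma\le r^{-n}g,\qquad\gamma_2\le C\epsilon\,b_r*\mu.
\]
In particular $\gamma\ge c\epsilon\chi_{B_{1/2}}$, and hence
\begin{equation}\label{six}
\gamma^{*6}\ge c\epsilon^6\chi_{B_2}*b_r*\mu\ge c\epsilon^6g.
\end{equation}
Moreover, $\gamma_1*\gamma_1\le C\gamma$, since $\int\gamma_1\le C$ and one of $|y|$ and $|x-y|$ is at least $|x|/2$.

Expand $(\gamma_1+\gamma_2)^{*(M+1)}$. Each term with at least two factors $\gamma_1$ is at most $C\gamma^{*M}$. Every other term is at most $\gamma_2^{*M}*\gamma$. Using $b_r^{*M}\le Cr^{-n}\chi_{B_M}$, Lemma \ref{conv} and \eqref{six}, we obtain
\[
\gamma_2^{*M}*\gamma\le C\epsilon^Mr^{-2n}g^{*(M+2)}\le C\epsilon^Mr^{-2n}g^{*m}\le C\epsilon^{M-6m}r^{-2n}\gamma^{*6m}.
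\]
Choose $M\ge6m+2n/(sp)$. By Lemma \ref{conv} for $\nu^r$, the right-hand side is at most $C\gamma^{*M}$.\qed

\subsection{Proof of Theorem \ref{counter}}
We add to a given measure a sparse sequence of jumps, each of which is much more efficient than any route available before.

\begin{Lemma}\label{sparse}
Let $\nu_0$ satisfy \eqref{nu} and put $g_0(x)=\min\{1,\nu_0(B_1(x))\}$. Suppose that $|z_k|\to\infty$, $0<a_k\to0$ and
\begin{equation}\label{little}
\sup_{B_R(z_k)}g_0^{*i}=o(a_k)\quad\text{as }k\to\infty,\text{ for all }i\ge2\text{ and }R>0.
\end{equation}
Then, after passing to a subsequence, $\lambda=\sum_ka_k(\delta_{z_k}+\delta_{-z_k})$ is finite and the measure $d\nu=d\nu_0+(b*\lambda)\,dz$ does not satisfy \eqref{J}.
\end{Lemma}

\begin{proof}
Choose the subsequence so that $|z_k|\ge1$ increases, $a_{k+1}\le a_k/(2k)$, and
\begin{equation}\label{subseq}
g_0^{*i}\le a_k/k\quad\text{in }B_{k|z_{k-1}|}(z_k)\text{ for }2\le i\le k.
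\end{equation}
We have $c\,b*\lambda\le g\le Cg_0^{*2}*(\delta_0+\lambda)$. Suppose that \eqref{J} holds, and put $h=g_0^{*2m}$. This function is bounded and tends to zero at infinity. For $l=m$ we then have
\begin{equation}\label{Sl}
b*\lambda^{*(l+1)}\le C\sum_{i=0}^lh*\lambda^{*i}\quad\text{in }\R^n.
\end{equation}
We claim that for fixed $y$ and $i\ge0$,
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\,a_k^{-1}\,h*\lambda^{*i}(z_k+y)\le i\,h*\lambda^{*(i-1)}(y),
\end{equation}
where the right-hand side is zero for $i=0$. Split $\lambda=\lambda_{<k}+\lambda_k+\lambda_{>k}$ according to the index of summation, and expand $\lambda^{*i}$.
\begin{itemize}
\item Terms with a factor $\lambda_{>k}$, or with two factors $\lambda_k$, have total mass $o(a_k)$.
\item The term $\lambda_{<k}^{*i}$ is supported in $\{|z|\le i|z_{k-1}|\}$, so it contributes $o(a_k)$ by \eqref{subseq}.
\item The remaining terms contribute at most $ia_k\big(h*\lambda^{*(i-1)}(y)+h*\lambda^{*(i-1)}(2z_k+y)\big)$, and the second summand in the parentheses tends to zero.
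\end{itemize}
This proves \eqref{limsup}. On the other hand, $b*\lambda^{*(l+1)}(z_k+y)\ge a_k\,b*\lambda^{*l}(y)$. Evaluating \eqref{Sl} at $z_k+y$, dividing by $a_k$ and letting $k\to\infty$, we obtain \eqref{Sl} with $l-1$ in place of $l$. After $m+1$ steps we arrive at $b\le0$, a contradiction.
\end{proof}

\textbf{Proof of (a):} Let
\[
E=B_2\cup\bigcup_{k\ge1}\{4^k\le|z|<2\cdot4^k\},\qquad d\nu_0=|z|^{-n-sp}\chi_E\,dz,
\]
and put $z_k=3\cdot4^ke_1$ and $a_k=(|z_k|+1)^{-n-sp}$ for $k\ge1$. Then $g_0\le C(1+|x|)^{-n-sp}$, and $g_0=0$ in $B_{4^k-1}(z_k)$. If $i$ vectors sum to $x$, one of them has length at least $|x|/i$. Hence, for $x\in B_R(z_k)$ and large $k$,
\[
g_0^{*i}(x)\le i\int_{\{|x-w|\ge|x|/i\}}g_0(x-w)g_0^{*(i-1)}(w)\,dw\le Ca_k\int_{\{|w|\ge4^k-1-R\}}g_0^{*(i-1)}\,dw=o(a_k).
\]
By Lemma \ref{sparse}, the kernel $j=|z|^{-n-sp}\chi_E+b*\lambda$ violates \eqref{J}.

The balls $B_1(\pm z_k)$ do not meet $E$, so $j\le|z|^{-n-sp}$. The set $\{j>0\}$ is a union of balls of radius at least one and annuli of width at least one, and on this set $j$ is comparable to $|z|^{-n-sp}$. This gives \eqref{UJS}. Finally, let $B$ be a ball, let $x,y\in B$ with $x-y\notin E$, and put $w=(x+y)/2$. Then $w\in B$, $x-w=w-y\in E$ and
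\[
|v(x)-v(y)|^p\le2^{p-1}\big(|v(x)-v(w)|^p+|v(w)-v(y)|^p\big).
\]
Coercivity follows by changing variables to $(x,w)$ in the first term and to $(w,y)$ in the second.

\textbf{Proof of (b):} We may assume $\omega(r)\le1+r$. Let $d\nu_0=|z|^{-n-sp}dz$, so that $g_0^{*i}\le C(i)(1+|x|)^{-n-sp}$. For large $k$ put $z_k=3ke_1$, and let $a_k$ be the pointwise infimum of $(\omega(|z|)-1)|z|^{-n-sp}$ over $B_1(z_k)$. Then $a_k\to0$ and $a_k|z_k|^{n+sp}\to\infty$, so Lemma \ref{sparse} applies.\qed

\subsection{Proof of Corollary \ref{tempered}}
For $\alpha\le1$, the function $g$ is comparable to $e^{-|x|^\alpha}(1+|x|)^{-\beta}$. In the stated range, \eqref{J} holds with $m=1$. This is known from \cite{KS}, and we recall the argument. By symmetry, it suffices to integrate $g(y)g(x-y)$ over $\{|y|\le|x-y|\}$, where $|x-y|\ge|x|/2$. If $\alpha<1$, then $|x|^\alpha\le|x-y|^\alpha+\alpha|y|^\alpha$ on this set, and so
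\[
g*g(x)\le Cg(x)\int e^{-(1-\alpha)|y|^\alpha}dy.
\]
If $\alpha=1$, we use $|x|\le|x-y|+y\cdot x/|x|$ and obtain
\[
g*g(x)\le CA_\beta\,g(x),\qquad A_\beta=\int e^{y_1-|y|}(1+|y|)^{-\beta}\,dy.
\]
For $r\ge1$, the integral of $e^{y_1-|y|}$ over $\partial B_r$ is comparable to $r^{(n-1)/2}$. Thus $A_\beta<\infty$ exactly when $\beta>\frac{n+1}2$.

In the remaining cases we must exclude every $m$. Let $L(\xi)=\int e^{\xi x_1}g\,dx$. Condition \eqref{J} gives $L^{m+1}\le C_0L^m$, so $L\le C_0$ wherever $L$ is finite. If $\alpha>1$, or if $\nu$ has bounded support, then $L$ is finite and unbounded on $\R$. If $\alpha=1$ and $\beta\le\frac{n+1}2$, then $L$ is finite on $(0,1)$, and $L(\xi)\to\infty$ as $\xi\uparrow1$ by Fatou's lemma. In both situations \eqref{J} fails, and Theorem \ref{main} completes the proof.\qed

\begin{Remark}
The case $m=1$ does not suffice in Theorem \ref{main}, and no bound on $m$ independent of $n$ is possible. Let $\nu$ be the sum of $|z|^{-n-sp}\chi_{B_1}dz$ and the measures $|\sigma|^{-1-sp}\chi_{\{|\sigma|\ge1\}}d\sigma$ on the coordinate axes. Put $H(x)=\prod_i(1+|x_i|)^{-1-sp}$. Then $g\le CH$ and $H*H\le CH$. Also $g\ge cH$ in a tube around each axis, and convolving these $n$ lower bounds gives $g^{*n}\ge cH$. Hence \eqref{J} holds with $m=n$. It fails for $m<n$, since then $g^{*m}$ vanishes where $\min_i|x_i|>2m$, whereas $g^{*n}>0$.
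\end{Remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{alg}}
If $\tau_2\le\tau_1$, the left-hand side is at least $(A-B)\tau_1^p$. Let $\tau_2>\tau_1$. By convexity, for every $\epsilon>0$,
\[
\tau_2^p\le(1+\epsilon)^{p-1}\tau_1^p+(1+1/\epsilon)^{p-1}(\tau_2-\tau_1)^p.
\]
Put $\sigma=(A-B)/(2A)$ and choose $\epsilon$ with $(1+\epsilon)^{p-1}=1+\sigma$. Then $\epsilon\ge c(p)\sigma$, and therefore
\[
A\tau_1^p-B\tau_2^p\ge(A-B-B\sigma)\tau_1^p-C(p)B\sigma^{1-p}(\tau_2-\tau_1)^p.
\]
It remains to note that $B\sigma\le(A-B)/2$.\qed

\subsection{Proof of Lemma \ref{exist}}
We follow the time discretization of Alt and Luckhaus \cite{AL}. The space $V=\{v\in L^p(\R^n):[v]_{\R^n}<\infty\}$ is reflexive and embeds into $W^{s,p}(\R^n)$. Let $h=T/N$, and let $\E^j$ be the form whose coefficient is the mean of $a$ over $((j-1)h,jh)$. For $j=1,\dots,N$, let $u_j$ minimize the strictly convex coercive functional
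\[
\int\Big(\frac{|v|^p}p-u_{j-1}^{p-1}v\Big)dx+\frac hp\E^j(v,v)
\]
on $V$. Truncation shows that $0\le u_j\le\|u_0\|_\infty$, and
\begin{equation}\label{euler}
\int(u_j^{p-1}-u_{j-1}^{p-1})v\,dx+h\E^j(u_j,v)=0\quad\text{for all }v\in V.
\end{equation}
Taking $v=u_j$ and using Young's inequality, we get $\max_j\|u_j\|_{L^p}^p+h\sum_{j\ge1}[u_j]^p_{\R^n}\le C$.

Let $u^h=u_j$ on $((j-1)h,jh]$ and $U^h=(u^h)^{p-1}$. Add the equations \eqref{euler} with indices $j+1,\dots,j+l$, take $v=u_{j+l}-u_j$, and sum over $1\le j\le N-l$. By Young's inequality, for $\tau=lh$,
\[
\int_0^{T-\tau}\int\big(U^h(t+\tau)-U^h(t)\big)\big(u^h(t+\tau)-u^h(t)\big)\,dx\,dt\le C\tau.
\]
The left-hand side is affine in $\tau$ between consecutive multiples of $h$, so the bound holds for all $\tau\in(0,T)$. Since the $u^h$ are uniformly bounded, their translations in time are equicontinuous in $L^1_{\rm loc}$. The bound in $L^p(0,T;W^{s,p}(\R^n))$ gives the same for translations in space. By the Kolmogorov--Riesz theorem, a subsequence converges almost everywhere to a bounded function $u\ge0$, and $u\in L^p(0,T;V)$ by Fatou's lemma.

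By Fubini's theorem, $|u^h(x)-u^h(y)|^{p-2}(u^h(x)-u^h(y))$ converges $d\pi\,dt$-almost everywhere to the same expression for $u$. It is bounded in $L^{p/(p-1)}(d\pi\,dt)$, so it also converges weakly there. The averaged coefficients converge to $a$ boundedly and almost everywhere. We can therefore take $v=\psi(\cdot,t)$ in \eqref{euler}, with $\psi$ as in Definition \ref{def}, divide by $h$, integrate in $t$ and pass to the limit. Thus $u$ is a solution. Finally, for $v\in C_0^\infty(\R^n)$, \eqref{euler} gives
\[
\Big|\int\big(U^h(x,t)-u_0(x)^{p-1}\big)v\,dx\Big|\le C(t+h)^{1/p}[v]_{\R^n},
\]
so $u$ has initial datum $u_0$.\qed

\end{document}
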